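\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Fluid limit of the polyatomic BGK model]{Navier--Stokes--Fourier limit of the ellipsoidal BGK model for polyatomic particles}
\author{Claude}
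\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entropy solutions of the polyatomic ellipsoidal BGK model converge strongly, for large data and all time, to a weak solution of the incompressible Navier--Stokes--Fourier system together with a field of interacting sound waves. The limit has the Prandtl number and the bulk viscosity predicted by the Chapman--Enskog expansion. We also determine the limits that arise when the internal modes relax slowly.
\end{abstract}

\maketitle

\section{Introduction}
The classical BGK model gives the wrong Prandtl number and has no adjustable bulk viscosity. The polyatomic ellipsoidal BGK model \cite{ALPP,BS} was designed to remove both defects. The evidence that it does so is a formal Chapman--Enskog expansion. In this paper we derive both coefficients from solutions of the model, with no restriction on the size or the regularity of the limiting flow. We take the Mach and Knudsen numbers equal to a small parameter $\e$:
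\begin{equation}\label{ES}
\e\partial_tf+v\cdot\nabla_xf=\frac{A\omega}{\e}\big(\M_{\nu,\theta}(f)-f\big),\qquad f(0)=f_0 .
\end{equation}
Here $x\in\T=(\mathbb R/2\pi\mathbb Z)^3$, which is given total measure one, and $\xi=(v,I)\in\mathbb R^3\times\mathbb R^+$. A molecule has $\delta>0$ internal degrees of freedom and energy $E=\frac12|v|^2+I^{2/\delta}$. The parameters satisfy $-1/2\le\nu<1$ and $0\le\theta\le1$, and $A=1/(1-\nu+\nu\theta)$. The macroscopic fields are
\begin{gather*}
\big(\rho,\ \rho U,\ \rho\Theta,\ \tfrac\delta2\rho T_I\big)=\int\big(1,\ v,\ (v-U)\otimes(v-U),\ I^{2/\delta}\big)f\,d\xi,\\
T_{tr}=\tfrac13\tr\Theta,\qquad T_\delta=\frac{3T_{tr}+\delta T_I}{3+\delta},\qquad T_-=T_{tr}-T_I .
\end{gather*}
With $T_\theta=\theta T_\delta+(1-\theta)T_I$ and $\cT=\theta T_\delta Id+(1-\theta)\{(1-\nu)T_{tr}Id+\nu\Theta\}$, the polyatomic Gaussian is
\[
\M_{\nu,\theta}(f)=\frac{\rho\Lambda_\delta}{\sqrt{\det(2\pi\cT)}\,T_\theta^{\delta/2}}
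\exp\Big(-\frac12(v-U)^\top\cT^{-1}(v-U)-\frac{I^{2/\delta}}{T_\theta}\Big),
\]
where $\Lambda_\delta^{-1}=\int_0^\infty e^{-I^{2/\delta}}dI$. We abbreviate it to $G$. The factor $\omega=\omega(\rho,T_{tr},T_I)$ is continuous and positive on $(0,\infty)^3$, and
\begin{equation}\label{omega}
\omega(1,1,1)=1,\qquad \omega\le C(1+\rho+\rho T_\delta^\beta)\quad\text{for some }0\le\beta<1 .
\end{equation}
This allows both the fixed frequency $\omega=1$ and the physical frequency $\omega=\rho T_\delta^\beta$.

Write $X^\circ$ for the traceless part of a matrix $X$, and put $\kappa=\frac{3\delta}{2(3+\delta)}$. The moments of the Gaussian give
\begin{equation}\label{cancel}
\begin{gathered}
\int(1,v,E)(G-f)\,d\xi=0,\qquad \int(v\otimes v)^\circ(G-f)\,d\xi=-\frac{\rho\Theta^\circ}{A},\\
\int I^{2/\delta}(G-f)\,d\xi=\kappa\theta\rho T_- .
\end{gathered}
\end{equation}
The reference equilibrium is $m=(2\pi)^{-3/2}\Lambda_\delta e^{-E}$. The local relative entropy and the entropy production are
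\begin{gather*}
H(f_1|f_2)=\int\Big(f_1\ln\frac{f_1}{f_2}-f_1+f_2\Big)d\xi,\\
D=\int(f-G)\ln f\,d\xi:=H(G|f)+H(f|m)-H(G|m).
\end{gather*}
Where $\rho=0$ we set $G$, $\omega$ and $D$ equal to zero.

\section{Main result}
\begin{definition}
A function $f\ge0$ is an entropy solution of \eqref{ES} if it is locally absolutely continuous and satisfies \eqref{ES} along almost every characteristic $t\mapsto(x+tv/\e,\xi)$, and if for all $t\ge0$
\begin{equation}\label{ent}
\int_{\T} H(f(t)|m)\,dx+\frac A{\e^2}\int_0^t\!\!\int_{\T}\omega D\,dx\,ds\le\int_{\T} H(f_0|m)\,dx .
\end{equation}
\end{definition}

For $\theta>0$, the limit involves the constants $n=3+\delta$, $\gamma=\frac{n+2}n$, $c=\sqrt\gamma$ and
\[
\Pr=A,\qquad \mu_b=\frac{2\delta}{3(3+\delta)A\theta},\qquad \mu_s=\frac12\Big(\frac43+\mu_b+\frac{\gamma-1}{\Pr}\Big).
\]
The last three are the Prandtl number, the bulk viscosity and the Stokes--Kirchhoff coefficient of sound absorption.

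A \emph{state} $V=(\bar\varrho,w,\vartheta,\alpha)$ consists of a real number, a divergence-free field in $L^2(\T)$, a function in $L^2(\T)$, and a complex sequence in $\ell^2(\mathbb Z^3\setminus\{0\})$. Put $\hat k=k/|k|$ and $S_k=2\operatorname{Re}(\alpha_ke^{i(k\cdot x-c|k|s)})$, and define
\begin{gather*}
\U(s)V=\varrho+u\cdot v+\tau\Big(E-\frac n2\Big),\\
\varrho=\bar\varrho+\bar\vartheta-\vartheta+\frac1c\sum_kS_k,\qquad u=w+\sum_k\hat kS_k,\qquad \tau=\vartheta+\frac2{nc}\sum_kS_k .
\end{gather*}
Bars denote spatial means, and for a function of $x$ the subscript $k$ denotes a Fourier coefficient. The map $\U(s)$ is a bijection onto $L^2(\T;\mathcal N)$, where $\mathcal N=\operatorname{span}\{1,v,E\}$. With $p=\varrho+\tau$ and the Leray projector $\mathbb P$, its inverse is given by
\begin{equation}\label{inv}
w=\mathbb Pu,\qquad\vartheta=\tau-\tfrac2{n+2}(p-\bar p),\qquad\alpha_k=\tfrac12e^{ic|k|s}\big(\hat k\cdot u_k+p_k/c\big).
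\end{equation}
The energy $\E(V)=\frac12\|\U(s)V\|^2_{L^2(m\,d\xi dx)}$ does not depend on $s$. The energy and the dissipation are
\begin{align*}
\E(V)&=\tfrac12\Big(\bar\varrho^2+\|w\|^2+\|\vartheta-\bar\vartheta\|^2+\tfrac n2\|\vartheta\|^2\Big)+2\sum|\alpha_k|^2,\\
\D(V)&=\|\nabla w\|^2+\tfrac{n+2}{2\Pr}\|\nabla\vartheta\|^2+4\mu_s\sum|k|^2|\alpha_k|^2 .
\end{align*}
The limit equations are
\begin{gather}
\partial_tw+w\cdot\nabla w+\nabla P=\Delta w,\qquad\nabla\cdot w=0,\qquad\partial_t\vartheta+w\cdot\nabla\vartheta=\tfrac1{\Pr}\Delta\vartheta,\label{NSF}\\
\dot\alpha_k+\mu_s|k|^2\alpha_k+i|k|\sum_{|l|=|k|}(\hat k\cdot\hat l)\Big(\hat k\cdot w_{k-l}+\frac c2\vartheta_{k-l}\Big)\alpha_l+i|k|\frac{\gamma+1}4B_k=0 .\label{sound}
\end{gather}
Here, if $k=j\ell$ with $\ell\in\mathbb Z^3$ primitive and $j\ge1$, then $B_k$ is the $j$-th Fourier coefficient of $\Psi_\ell^2$, where $\Psi_\ell(y)=\sum_{j\ge1}2\operatorname{Re}(\alpha_{j\ell}e^{ijy})$. Thus \eqref{sound} is a family of viscous Burgers equations, one for each rational direction, coupled through scattering by the flow.

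\begin{theorem}\label{Main}
Let $\delta>0$, $-1/2\le\nu<1$, $0<\theta\le1$, and assume \eqref{omega}. Let $f^\e$ be entropy solutions of \eqref{ES} with
\begin{equation}\label{data}
\int_{\T}H(f_0^\e|m)\,dx\le C_0\e^2 .
\end{equation}
Then every sequence $\e\to0$ has a subsequence, and there is a weakly continuous curve of states $V(t)$, $t\ge0$, with the following properties.
\begin{enumerate}
\item For every $T>0$,
\[
\frac{f^\e-m}\e-m\,\U(t/\e)V(t)\to0\quad\text{strongly in }L^2\big(0,T;L^1((1+E)\,d\xi dx)\big).
\]
\item $\bar\varrho$ is constant, $(w,\vartheta)$ is a weak solution of \eqref{NSF}, and $\alpha$ solves \eqref{sound}. The initial fluctuations $(f_0^\e-m)/\e$ converge weakly to some $mg_0$, and $\U(0)V(0)$ is the orthogonal projection of $g_0$ onto $\mathcal N$.
\item For all $t\ge0$,
\[
\E(V(t))+\int_0^t\D(V)\,ds\le\liminf\frac1{\e^2}\int_{\T} H(f_0^\e|m)\,dx .
\]
Both $\vartheta$ and $\alpha$ satisfy their energy equalities, and $\alpha$ is determined by $\alpha(0)$, $w$ and $\vartheta$. If
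\begin{equation}\label{entropic}
\e^{-2}\int_{\T} H(f_0^\e|m)\,dx\to\E(V(0)),
\end{equation}
then $w$ is a Leray solution: $\|w(t)\|^2+2\int_0^t\|\nabla w\|^2\le\|w(0)\|^2$.
\item Assume \eqref{entropic}. If $w$ satisfies the energy equality on $[0,T]$, the convergence in $(1)$ is uniform in $t\in[0,T]$. If this holds for every $T$ and $\U(0)V(0)$ has zero spatial mean, the convergence is uniform in $t\in[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) Every state occurs as $V(0)$ with \eqref{entropic}. It suffices to take $f_0^\e=m(1+\e W_01_{|W_0|\le\e^{-1/2}})$ with $W_0=\U(0)V(0)$.

(b) For $\omega=1$, the solutions of \cite{PY} and \cite{JP} are entropy solutions, so every datum of finite relative entropy has one; see the appendix. For other $\omega$ the theorem applies to any entropy solutions, but we make no claim about their existence.

(c) The coefficient $\mu_b$ blows up as $\theta\to0$. That case is settled by Theorem \ref{Slow}, which also covers the monatomic model.
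\end{remark}

The Cauchy theory of BGK models goes back to Perthame \cite{P} and Perthame--Pulvirenti \cite{PP}. For the polyatomic ellipsoidal model, Park and Yun \cite{PY} constructed unique bounded mild solutions, Yun \cite{Y} studied solutions near equilibrium, and Jeong and Park \cite{JP} obtained weak solutions for all $(\nu,\theta)$. The program of deriving Leray solutions from the entropy inequality is due to Bardos, Golse and Levermore \cite{BGL}; see also \cite{LM}. It was completed by Saint-Raymond \cite{SR} for the classical BGK model with fixed collision frequency, and by Golse--Saint-Raymond \cite{GS1,GS2} and Levermore--Masmoudi \cite{LeM} for the monatomic Boltzmann equation. These are the closest earlier results. For data containing sound waves they give weak convergence, which discards the waves. In a bounded domain the waves can be damped by the wall \cite{JM}, but on the torus they persist, and only they carry the bulk viscosity. Averaged equations like \eqref{sound} were obtained from compressible fluid equations in \cite{Mas,Da,JL} by Schochet's method \cite{Sc}, and Jiang \cite{J} studied their kinetic origin. To our knowledge, the literature contains no Leray limit for an ellipsoidal or a polyatomic model, and no derivation of the nonlinear system \eqref{NSF}--\eqref{sound} from global large-data kinetic solutions.

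We borrow the comparison of $f$ with its Gaussian from \cite{SR}. The conservation defects, square-root variables and logarithmic energy cutoff are used as in \cite{GS2}. The compactness step, Proposition \ref{nonconc}, is different. It shows by a finite number of bounded velocity averages that the gas is far from equilibrium only on a set of measure $o(\e^2)$. It needs no moment beyond the energy. This matters here, because higher moments of the internal energy are not generated \cite{JP}.

We use the following notation.
\begin{itemize}
\item Constants $C$ may depend on $\delta,\nu,\omega,C_0,T$. In Sections 3--5 they do not depend on $\theta\in[0,1]$ or $\e\in(0,1/3]$, and $\theta$ may vary with $\e$.
\item $\av\psi=\int\psi m\,d\xi$ and $Q_T=(0,T)\times\T$. Norms of functions of $\xi$ use the measure $m\,d\xi$.
\item $o_p(\e^j)$ is a family whose norm in $L^p(Q_T)$ is $o(\e^j)$. The symbol $\oo$ is a family each of whose spatial Fourier coefficients tends to $0$ in $L^1(0,T)$.
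\item $X\approx X'$ means that $\int\chi(t)e^{iat/\e}(X-X')_k\,dt\to0$ for all $k\in\mathbb Z^3$, $a\in\mathbb R$ and $\chi\in C_c^1(0,T)$.
\end{itemize}

Section 3 contains pointwise entropy estimates, and Section 4 the compactness argument. In Section 5 we derive approximate fluid equations, and in Section 6 we pass to the limit. Section 7 treats $\theta\to0$. The appendix proves the entropy and energy identities.

\section{Estimates on macroscopic fields}
In this section $f=f(\xi)$, $\rho>0$ and $h:=H(f|m)<\infty$. Put $M_*=\M_{1,0}(f)$, $M_0=\M_{0,0}(f)$ and $M_1=\M_{0,1}(f)$. Each of these Gaussians $M$ shares with $f$ the moments that occur in $\ln M$. Hence
\begin{equation}\label{pyth}
\begin{gathered}
h=H(f|M)+H(M|m),\\
H(f|M_0)=H(f|M_*)+H(M_*|M_0),\qquad H(f|M_1)=H(f|M_0)+H(M_0|M_1).
\end{gathered}
\end{equation}
Let $\lambda_i>0$ be the eigenvalues of $\Theta$, and let $L(s)=s-1-\ln s$. Then
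\begin{equation}\label{expl}
H(M_*|m)=\rho\ln\rho-\rho+1+\frac\rho2\Big(|U|^2+\sum_iL(\lambda_i)+\delta L(T_I)\Big),
\end{equation}
and the same formula with $\lambda_i$ replaced by $T_{tr}$ gives $H(M_0|m)$.

The first lemma is a form of the entropy production estimates in \cite{PY2,KLY}.

\begin{lemma}\label{prod}
With $c_\nu=\min\{1-\nu,1+\frac43\nu\}\in(0,1]$, we have
\[
D\ge H(G|f)+c_\nu H(f|M_0)+\theta H(M_0|M_1).
\]
\end{lemma}
\begin{proof}
Let $\cT_0=(1-\nu)T_{tr}Id+\nu\Theta$. We claim that
\[
\ln\det\cT_0\ge c_\nu\ln T_{tr}^3+(1-c_\nu)\ln\det\Theta .
\]
For $\nu\ge0$ this is the concavity of $\ln\det$. For $\nu<0$, write $\cT_0=(1+2\nu)T_{tr}Id-2\nu\widetilde\Theta$ with $\widetilde\Theta=\frac12(3T_{tr}Id-\Theta)$, and combine concavity with
\[
\det\widetilde\Theta=\prod_{i<j}\frac{\lambda_i+\lambda_j}2\ge\frac19\Big(\sum_i\lambda_i\Big)\Big(\sum_{i<j}\lambda_i\lambda_j\Big)\ge T_{tr}(\det\Theta)^{2/3}.
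\]
Among Gaussians of given mass and energy, $H(\cdot|m)$ equals $-\frac\rho2(\ln\det\cT+\delta\ln T_\theta)$ plus a constant. Since $(\cT,T_\theta)=(1-\theta)(\cT_0,T_I)+\theta(T_\delta Id,T_\delta)$, concavity and the claim give
\[
H(G|m)\le(1-\theta)\big\{c_\nu H(M_0|m)+(1-c_\nu)H(M_*|m)\big\}+\theta H(M_1|m).
\]
Subtract this from $h$ and use \eqref{pyth}.
\end{proof}

\begin{lemma}\label{near}
For every $\eta>0$ we have $\omega\le\eta h+C_\eta$. Moreover, there is $\eta_0>0$ such that the following hold when $h\le\eta_0$.
\begin{enumerate}
\item $|\rho-1|+|U|+|\Theta-Id|+|T_I-1|\le C\sqrt h$, and $C^{-1}\le\omega\le C$.
\item $|\Theta^\circ|^2+\theta T_-^2\le CD$. In particular $|\cT-T_{tr}Id|+|T_\theta-T_I|\le C\sqrt D$.
\item $|G/m-1|\le C\sqrt h\,e^{E/20}$ and $|G/m-1-\mathsf l|\le C(h+\sqrt D)e^{E/20}$, where
\[
\mathsf l=\rho-1+U\cdot v+(T_{tr}-1)\tfrac{|v|^2-3}2+(T_I-1)\big(I^{2/\delta}-\tfrac\delta2\big).
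\]
\item $H(f|G)\le CD$, and
\[
(1+C\sqrt h)D\ge4\int(\sqrt f-\sqrt G)^2d\xi+\frac{(1-\theta)\nu}{2A}|\Theta^\circ|^2+(1-\theta)\theta\kappa T_-^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The right side of \eqref{expl} is at most $h$. This gives $\rho\le\eta h+C_\eta$ and $\rho T_\delta\le C(\rho+h)$. Since $T_\delta^\beta\le\eta T_\delta+C_\eta$, the bound on $\omega$ follows. The same inequality gives (1). Part (2) follows from Lemma \ref{prod}, \eqref{pyth} and
\[
H(M_*|M_0)=\tfrac\rho2\sum_i L(\lambda_i/T_{tr}),\qquad H(M_0|M_1)=\tfrac\rho2\big\{3L(T_{tr}/T_\delta)+\delta L(T_I/T_\delta)\big\}.
\]
By (1) and (2), $|\ln(G/m)|\le C\sqrt h(1+E)$ and $|\ln(G/m)-\mathsf l|\le C(h+\sqrt D)(1+E)$. For small $\eta_0$ this implies (3).

For (4), we write $D=H(f|G)+H(G|f)+\int(f-G)\ln G\,d\xi$. The first two terms add up to $\int(f-G)\ln(f/G)\ge4\int(\sqrt f-\sqrt G)^2$. By \eqref{cancel}, the third equals
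\[
-\frac\rho{2A}\cT^{-1}:\Theta^\circ+\kappa\theta\rho T_-\Big(\frac1{T_\theta}-\frac13\tr\cT^{-1}\Big).
\]
Now $\cT=T'Id+(1-\theta)\nu\Theta^\circ$ with $T'-T_\theta=(1-\theta)T_-$. Expanding $\cT^{-1}$ in $\Theta^\circ$ and using (1) and (2), we get
\[
\int(f-G)\ln G\,d\xi=\frac{(1-\theta)\nu}{2A}|\Theta^\circ|^2+(1-\theta)\theta\kappa T_-^2+O(\sqrt h\,D).
\]
The right side is $O(D)$, so both assertions follow.
\end{proof}

\begin{lemma}\label{weight}
Let $f_1,f_2\ge0$, and suppose $f_2\le Cme^{E/20}$ on a set $\mathcal O$. Then
\[
\int_{\mathcal O}(1+E)(\sqrt{f_1}-\sqrt{f_2})^2d\xi\le C\big(|\ln\e|\,H(f_1|f_2)+\e^4\big).
\]
\end{lemma}
\begin{proof}
Let $\mathsf k=f_1\ln(f_1/f_2)-f_1+f_2$ and $R=8|\ln\e|\ge8$. Where $E\le R$, use $(\sqrt{f_1}-\sqrt{f_2})^2\le\mathsf k$. Where $E>R$ and $f_1\ge f_2e^{E/4}$, use $Ef_1\le4f_1\ln(f_1/f_2)\le8\mathsf k$. On the remaining set the integrand is at most $C(1+E)me^{3E/10}1_{E>R}$, whose integral is at most $Ce^{-R/2}$.
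\end{proof}

\section{Renormalized fluctuation and non-concentration}
From now on $f=f^\e$ satisfies \eqref{data}, and $h=h(t,x)$. By \eqref{ent},
\begin{equation}\label{basic}
\sup_t\int_{\T} h\,dx\le C_0\e^2,\qquad\int_0^\infty\!\!\int_{\T}\omega D\,dx\,dt\le C\e^4 .
\end{equation}
We split $Q_T$ into $\G=\{h\le\eta_0\}$ and $\B=\{h>\eta_0\}$. Fix a concave $\Gamma\in C^2([0,\infty))$ with $\Gamma(z)=z-1$ for $z\le4$ and $\Gamma'(z)=0$ for $z\ge5$. Define
\[
F=\frac fm,\qquad y=\sqrt{\frac Gm},\qquad g=\frac{\Gamma(F)}\e,\qquad q=\frac{2(y-\sqrt F)}{\e^2},\qquad\tilde q=q1_\G .
\]
Then
\begin{equation}\label{id}
\frac{G-f}{\e^2m}=q\sqrt F+\frac{\e^2q^2}4=qy-\frac{\e^2q^2}4 ,
\end{equation}
and the chain rule along characteristics gives
\begin{equation}\label{geq}
(\e\partial_t+v\cdot\nabla_x)g=AJ,\qquad J=\omega\Gamma'(F)\frac{G-f}{\e^2m},\qquad|J|\le C\omega(|q|+\e^2q^2)1_{F\le5}.
\end{equation}
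Since $\Gamma(z)^2\le C(z\ln z-z+1)$ and $\e^4\av{q^2}\le4H(G|f)\le4D$, we have
\begin{equation}\label{bounds}
|g|\le\frac C\e,\qquad\sup_t\|g(t)\|_{L^2}\le C,\qquad\int_{Q_T}\omega\av{q^2}+\int_{Q_T}\av{\tilde q^2}\le C .
\end{equation}
Apply Lemma \ref{weight} to $(f,G)$ at points of $\G$, and to $(G,f)$ with $\mathcal O=\{F\le5\}$ at all points. By Lemmas \ref{prod} and \ref{near},
\begin{equation}\label{log}
\int_{Q_T}\av{(1+E)\tilde q^2}+\int_{Q_T}\omega\av{(1+E)q^21_{F\le5}}\le C|\ln\e| .
\end{equation}
Apply it also to $(f,m)$. Since $0\le F-1-\Gamma(F)\le F1_{F>4}\le4(\sqrt F-1)^2$, we get
\begin{equation}\label{true}
\sup_{t\ge0}\iint(1+E)\Big|\frac{f-m}\e-mg\Big|\,d\xi dx\le C\e|\ln\e| .
\end{equation}
It therefore suffices to study $g$.

Let $P_N$ be the projection onto spatial frequencies $|k|\le N$. The next lemma is a velocity averaging estimate \cite{GLPS}. We prove it through translations along characteristics, in the spirit of \cite{AS}.

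\begin{lemma}\label{aver}
For bounded $\psi(\xi)$ and $N\ge1$, we have $\|(1-P_N)\av{\psi g}\|^2_{L^2(Q_T)}\le C\|\psi\|_\infty^2N^{-1/2}$. Consequently, for $\psi\in L^2(m\,d\xi)$ the left side tends to $0$ as $N\to\infty$, uniformly in $\e$.
\end{lemma}
\begin{proof}
We use the bounds above on $Q_{T+1}$. On $\B$ we have $\omega\le Ch$, so $\int_\B\omega\le C\e^2$. By \eqref{geq}, \eqref{bounds} and the Cauchy--Schwarz inequality, $|J|\le C|\tilde q|+J'$ with $\|J'\|_{L^1}\le C\e$.

For $0\le s\le1$ let $g^s=g(t+\e s,x+sv,\xi)$, and define $J^s$ likewise. Then $\partial_s(g^s-g)^2=2A(g^s-g)J^s$. Hence, on $Q_T$,
\[
\|g^s-g\|_{L^2}^2\le Cs\big(\|g\|_{L^2}\|\tilde q\|_{L^2}+\|g\|_{L^\infty}\|J'\|_{L^1}\big)\le Cs .
\]
So $\av{\psi g}$ differs from $s^{-1}\int_0^s\av{\psi g^{s'}}ds'$ by at most $C\|\psi\|_\infty\sqrt s$ in $L^2(Q_T)$.

Extend $g$ by zero outside $Q_{T+1}$, and let $(\varsigma,k)$ be dual to $(t,x)$. The average in $s'$ is a Fourier multiplier of modulus at most
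\[
\mathsf m=\min\{1,\ 2/(s|\e\varsigma+k\cdot v|)\}.
\]
Since $\hat k\cdot v$ has a bounded density under $m$, we have $\av{\mathsf m^2}\le C/(s|k|)$. The Cauchy--Schwarz inequality in $\xi$ and Plancherel's theorem now bound the quantity in the lemma by $C\|\psi\|_\infty^2(s+(sN)^{-1})$. Take $s=N^{-1/2}$. The last assertion follows by density.
\end{proof}

Fix a sequence of bounded functions $\psi_j$ that is dense in $L^2(m\,d\xi)$.

\begin{lemma}\label{detect}
Given $0<\eta<K$, there is an integer $j_0$ with the following property. If $f=f(\xi)$ satisfies $\eta\le H(f|m)\le K$ and $\omega H(f|M_0)\le1/j_0$, then $|\av{\psi_j\Gamma(F)}|\ge1/j_0$ for some $j\le j_0$.
\end{lemma}
\begin{proof}
Otherwise there are $f_i$ with $\eta\le H(f_i|m)\le K$, $\omega_iH(f_i|M_0^i)\to0$ and $\Gamma(F_i)\rightharpoonup0$ in $L^2(m\,d\xi)$. Since $\Gamma(z)\le z-1$, we have $\liminf\rho_i\ge1$. The bound $H(M_0^i|m)\le K$ and \eqref{expl} then confine $\rho_i$, $U_i$ and both temperatures to a compact set on which $\rho$ and the temperatures are positive. Thus $\omega_i$ is bounded below, and $H(f_i|M_0^i)\to0$.

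Along a subsequence, the parameters of $M_0^i$ converge to those of a Gaussian $M$. By Pinsker's inequality, $f_i\to M$ in $L^1$. As $\Gamma$ is Lipschitz, $\Gamma(M/m)=0$, so $M=m$. Then $H(f_i|m)=H(f_i|M_0^i)+H(M_0^i|m)\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{nonconc}
For each $\eta>0$, the set $\{h>\eta\}\cap Q_T$ has measure $o(\e^2)$. Moreover,
\begin{equation}\label{small}
\int_\B(1+\omega)=o(\e^2),\qquad\int_\G(h^{3/2}+h^2)=o(\e^2).
\end{equation}
\end{proposition}
\begin{proof}
The set $\{h>K\}$ has measure at most $C\e^2/K$. Let $j_0$ be given by Lemma \ref{detect}. By Lemma \ref{prod} and \eqref{basic}, the set $\{\omega H(f|M_0)>1/j_0\}$ has measure at most $Cj_0\e^4$. At every other point of $\{h>\eta\}$, we have $|\av{\psi_jg}|\ge1/(j_0\e)$ for some $j\le j_0$.

By \eqref{bounds}, $|P_N\av{\psi_jg}|\le C_{N,j}$ everywhere. So for small $\e$ we have $|(1-P_N)\av{\psi_jg}|\ge1/(2j_0\e)$ at these points. Chebyshev's inequality and Lemma \ref{aver} give
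\[
\limsup_{\e\to0}\e^{-2}|\{h>\eta\}\cap Q_T|\le C/K+C_{\eta,K}N^{-1/2}.
\]
Let $N\to\infty$, and then $K\to\infty$. Finally, \eqref{small} follows from \eqref{basic} and the inequalities $\omega\le\eta h+C_\eta$ and $h^{3/2}1_\G\le\sqrt\eta\,h+C1_{h>\eta}$, since $\eta$ is arbitrary.
\end{proof}

\section{Approximate fluid equations}
Let $W$ be the orthogonal projection of $g$ onto $\mathcal N_0=\operatorname{span}\{1,v,|v|^2,I^{2/\delta}\}$:
\[
W=\varrho+u\cdot v+\tau_1\tfrac{|v|^2-3}2+\tau_2\big(I^{2/\delta}-\tfrac\delta2\big).
\]

\begin{lemma}\label{mom}
\begin{enumerate}
\item $\|g-W\|_{L^2}\to0$ on $Q_T$, and
\[
(\varrho,u,\tau_1,\tau_2)=\e^{-1}1_\G(\rho-1,U,T_{tr}-1,T_I-1)+o_2(1).
\]
\item If $\psi$ is a polynomial in $(v,I^{2/\delta})$, then
\[
\e^{-1}\av{\psi g}=\e^{-2}1_\G\int\psi(G-m)\,d\xi-\av{\psi\tilde q}+o_1(1).
\]
\item If $|\psi|\le C(1+E)$, then
\begin{align*}
\av{\psi J}&=\e^{-2}\omega1_\G\int\psi(G-f)\,d\xi+o_1(\e),\\
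\av{\psi\tilde q}&=\e^{-2}1_\G\int\psi(G-f)\,d\xi+o_1(1).
\end{align*}
In particular $\av{\psi J}=\av{\psi\tilde q}+o_1(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|g|\le C/\e$ and $|\B|=o(\e^2)$, the set $\B$ is negligible in (1) and (2). On $\G$ we use $|y-1|\le|y^2-1|\le C\sqrt h\,e^{E/20}$. The function $z\mapsto\Gamma(z^2)$ has a bounded Lipschitz derivative, equal to $2$ at $z=1$. Also $|\Gamma(z)-(z-1)|\le C|z-1|^j$ for $j=2,3$.

\noindent(1) These facts give $|\e g-(y^2-1)|\le C(\e^2|q|+he^{E/10})$ on $\G$. By Lemma \ref{near}(3), \eqref{basic} and \eqref{small}, $g-\e^{-1}1_\G\mathsf l\to0$ in $L^2$. Since $\mathsf l\in\mathcal N_0$, this proves (1).

\noindent(2) By the mean value theorem and $\min\{1,\e^2|q|\}\le\e|q|^{1/2}$,
\[
|\e g-(y^2-1)+\e^2q|\le C\big(|y^2-1|^3+\e^2|q||y^2-1|+\e^3|q|^{3/2}\big).
\]
After integration against $|\psi|m$, the right side is at most
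\[
C\big(h^{3/2}+\e^2\sqrt h\av{q^2}^{1/2}+\e^3\av{q^2}^{3/4}\big).
\]
Its integral over $\G$ is $o(\e^2)$ by \eqref{basic}, \eqref{bounds} and \eqref{small}.

\noindent(3) By \eqref{geq}, \eqref{log} and \eqref{small},
\[
\int_\B|\av{\psi J}|\le C\Big(\int_\B\omega\Big)^{1/2}\Big(\int_{Q_T}\omega\av{q^2}\Big)^{1/2}+C\e^2|\ln\e|=o(\e).
\]
On $\G$, the error in the first formula is at most $C\av{(1+E)1_{F>4}(|q|\sqrt F+\e^2q^2)}$, by \eqref{id}. If $y^2>2$, then $\sqrt F\le C(y^2-1)^2+\e^2|q|$. If $y^2\le2$ and $F>4$, then $\sqrt F\le C\e^2|q|$. So the error is at most
\[
Ch\av{q^2}^{1/2}+C\e^2\av{(1+E)q^2}.
\]
Its integral over $\G$ is $o(\e)$ by \eqref{small} and \eqref{log}. By \eqref{id}, the error in the second formula is at most $C\sqrt h\av{\tilde q^2}^{1/2}+C\e^2\av{(1+E)\tilde q^2}=o_1(1)$. The last assertion follows because $(\omega-1)1_\G$ is bounded and tends to $0$ in measure.
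\end{proof}

We introduce the polynomials
\[
\phi_0=(v\otimes v)^\circ,\qquad\phi_1=v\tfrac{|v|^2-5}2,\qquad\phi_2=v\big(I^{2/\delta}-\tfrac\delta2\big),\qquad\phi_3=\tfrac13|v|^2-\tfrac2\delta I^{2/\delta}.
\]
They are mutually orthogonal and have mean zero. The first three are orthogonal to $\mathcal N_0$, while $\av{\phi_3g}=\tau_1-\tau_2$. The viscous stress, the temperature gap and the heat fluxes are measured by
\[
\Sigma=\e^{-2}1_\G\Theta^\circ,\qquad Z=\e^{-2}1_\G\sqrt\theta\,T_-,\qquad Y_i=-\av{\phi_i\tilde q}\quad(i=1,2).
\]
These are bounded in $L^2(Q_T)$ by Lemma \ref{near}(2), \eqref{basic} and \eqref{bounds}. By \eqref{cancel} and Lemma \ref{mom}(3),
\begin{equation}\label{qmom}
\av{\phi_0\tilde q}=-\Sigma/A+o_1(1),\qquad\av{\phi_3\tilde q}=-\sqrt\theta\,Z+o_1(1).
\end{equation}

\begin{proposition}\label{fluid}
With $R=A\kappa\omega\rho\sqrt\theta\,Z$, we have
\begin{equation}\label{six}
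\begin{aligned}
\partial_t\varrho+\e^{-1}\nabla\cdot u&=\oo,\\
\partial_tu+\e^{-1}\nabla(\varrho+\tau_1)+\nabla\cdot\big((u\otimes u)^\circ+\Sigma\big)&=\oo,\\
\tfrac32\partial_t\tau_1+\e^{-1}\nabla\cdot u+\nabla\cdot\big(\tfrac52u\tau_1+Y_1\big)&=-\e^{-1}R+\oo,\\
\tfrac\delta2\partial_t\tau_2+\nabla\cdot\big(\tfrac\delta2u\tau_2+Y_2\big)&=\e^{-1}R+\oo .
\end{aligned}
\end{equation}
Moreover, with $\sigma(u)=\nabla u+\nabla u^\top-\frac23(\nabla\cdot u)Id$,
\begin{equation}\label{laws}
\Sigma\approx-\sigma(u),\qquad AY_1\approx-\tfrac52\nabla\tau_1,\qquad AY_2\approx-\tfrac\delta2\nabla\tau_2 .
\end{equation}
If $\theta>0$ is fixed, then also
\begin{equation}\label{bulk}
\frac{\tau_1-\tau_2}\e=\frac{|u|^2}3+\frac Z{\sqrt\theta}+o_1(1),\qquad A\sqrt\theta\,Z\approx-\frac23\nabla\cdot u .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{log}, $(1+E)J$ is integrable. So for $|\psi|\le C(1+E)$, the Fourier coefficients of $\av{\psi g}$ are absolutely continuous on $[0,T]$, and
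\begin{equation}\label{test}
\e\partial_t\av{\psi g}+\nabla\cdot\av{v\psi g}=A\av{\psi J}.
\end{equation}
Take $\psi=1,\ v,\ \frac{|v|^2-3}2,\ I^{2/\delta}-\frac\delta2$, and divide by $\e$. The right sides of \eqref{six} follow from Lemma \ref{mom}(3) and \eqref{cancel}. The corresponding fluxes $\av{v\psi g}$ are
\[
u,\qquad(\varrho+\tau_1)Id+\av{\phi_0g},\qquad u+\av{\phi_1g},\qquad\av{\phi_2g}.
\]
For $\psi=\phi_0$ and $\psi=\phi_3$, Lemma \ref{mom}(2) and (3) give $\e^{-1}\av{\psi g}=\e^{-2}1_\G\int\psi f+o_1(1)$. Here
\[
\int\phi_0f=\rho\{(U\otimes U)^\circ+\Theta^\circ\},\qquad\int\phi_3f=\rho\{\tfrac13|U|^2+T_-\}.
\]
For $\phi_1$ and $\phi_2$ we use Lemma \ref{mom}(2). On $\G$, Lemma \ref{near} gives
\begin{align*}
\int\phi_1G&=\rho\Big\{\tfrac12|U|^2+\tfrac12\tr(\cT-Id)\Big\}U+\rho(\cT-Id)U\\
&=\tfrac52(T_{tr}-1)U+O(h^{3/2}+\sqrt{hD}),\\
\int\phi_2G&=\tfrac\delta2\rho(T_\theta-1)U=\tfrac\delta2(T_I-1)U+O(h^{3/2}+\sqrt{hD}).
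\end{align*}
The remainders have integral $o(\e^2)$ over $\G$. Together with Lemma \ref{mom}(1), this proves \eqref{six} and the first formula in \eqref{bulk}.

For bounded $\psi$, \eqref{test} and Lemma \ref{mom}(3) give
\[
\e\partial_t\av{\psi g}+\nabla\cdot\av{v\psi g}\approx A\av{\psi\tilde q}.
\]
Test this against $\chi(t)e^{iat/\e}e^{-ik\cdot x}$ and integrate by parts. Each term is bounded by $C\av{(1+|v|^2)\psi^2}^{1/2}$, uniformly in $\e$. So the relation extends to polynomials $\psi$ by density. If $\av{\psi g}=o_2(1)$, the time derivative drops out, and
\[
A\av{\psi\tilde q}\approx\nabla\cdot\av{v\psi W}.
\]
This applies to $\phi_0,\phi_1,\phi_2$. It also applies to $\phi_3$ when $\theta>0$ is fixed, since $\tau_1-\tau_2=\e Z/\sqrt\theta+o_2(1)$. The right sides are $\sigma(u)$, $\frac52\nabla\tau_1$, $\frac\delta2\nabla\tau_2$ and $\frac23\nabla\cdot u$, respectively. Now use \eqref{qmom}.
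\end{proof}

\begin{proposition}\label{diss}
There are functions $\mathsf r$, tending to $0$ in measure on $Q_T$, such that
\[
\e^{-4}A\omega D\ge\Phi-\mathsf r,\qquad\Phi=\tfrac12|\Sigma|^2+A\big(\kappa Z^2+\tfrac25|Y_1|^2+\tfrac2\delta|Y_2|^2\big).
\]
\end{proposition}
\begin{proof}
On $\B$ we have $\Phi=0$. On $\G$, Lemma \ref{near}(4) reads
\[
(1+C\sqrt h)\e^{-4}D\ge\av{q^2}+\frac{(1-\theta)\nu}{2A}|\Sigma|^2+(1-\theta)\kappa Z^2 .
\]
We have $\av{(\phi_0:X)^2}=2|X|^2$ for traceless symmetric $X$, and $\av{\phi_3^2}=1/\kappa$. Each component of $\phi_1$ has squared norm $\frac52$, and each component of $\phi_2$ has squared norm $\frac\delta2$. Bessel's inequality therefore gives
\[
\av{\tilde q^2}\ge\tfrac12|\av{\phi_0\tilde q}|^2+\kappa\av{\phi_3\tilde q}^2+\tfrac25|Y_1|^2+\tfrac2\delta|Y_2|^2 .
\]
Insert \eqref{qmom} and use $A^{-1}+(1-\theta)\nu=1$. The errors, including those from $\sqrt h$ and $\omega-1$, are products of a family bounded in $L^1$ and a family tending to $0$ in measure.
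\end{proof}

\section{Proof of the main theorem}
In this section $\theta>0$ is fixed.

\noindent{\bf Step 1: Filtering.} Put $\tau=(3\tau_1+\delta\tau_2)/n$ and $Y=Y_1+Y_2$. Then $\tau_1$ and $\tau_2$ both equal $\tau+o_2(1)$, and $\tau_1-\tau=\frac\delta n(\tau_1-\tau_2)$. We add the last two equations of \eqref{six} and use \eqref{bulk} in the second:
\begin{align*}
\partial_tu+\e^{-1}\nabla(\varrho+\tau)+\nabla\cdot\Big(u\otimes u-\frac{|u|^2}nId+\Sigma+\frac{\delta Z}{n\sqrt\theta}Id\Big)&=\oo,\\
\frac n2\partial_t\tau+\e^{-1}\nabla\cdot u+\nabla\cdot\Big(\frac{n+2}2u\tau+Y\Big)&=\oo .
\end{align*}
Define $V^\e(t)$ from $(\varrho,u,\tau)$ by \eqref{inv} with $s=t/\e$. Then $\U(t/\e)V^\e$ is the projection of $g$ onto $\mathcal N$. In these variables the singular terms disappear:
\begin{gather}
\partial_t\bar\varrho^{\,\e}=\oo,\qquad\partial_tw^\e+\mathbb P\nabla\cdot(u\otimes u+\Sigma)=\oo,\qquad
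\partial_t\vartheta^\e+\nabla\cdot\Big(u\tau+\frac{2Y}{n+2}\Big)=\oo,\label{slow}\\
\dot\alpha^\e_k+\frac{i|k|}2e^{ic|k|t/\e}\Big[(\hat k\cdot u)^2-\frac{|u|^2}n+c\tau\,\hat k\cdot u+\hat k\cdot\Sigma\hat k+\frac{\delta Z}{n\sqrt\theta}+\frac{2\hat k\cdot Y}{nc}\Big]_k=\oo .\label{fast}
\end{gather}

\noindent{\bf Step 2: Compactness.} Each Fourier component of $V^\e$ is bounded. Its derivative is the sum of a family bounded in $L^2(0,T)$ and a family tending to $0$ in $L^1(0,T)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence every component converges locally uniformly on $[0,\infty)$. The limit $V$ is bounded and weakly continuous. We may also assume $g(0)\rightharpoonup g_0$ in $L^2$. By \eqref{true}, this identifies $V(0)$ as in (2).

Lemma \ref{aver} controls the high frequencies, so $\int_0^T\E(V^\e-V)\,dt\to0$. With Lemma \ref{mom}(1),
\begin{equation}\label{strong}
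\int_0^T\|g-\U(t/\e)V\|^2_{L^2}\,dt\to0 .
\end{equation}
Together with \eqref{true}, this proves (1).

\noindent{\bf Step 3: The limit equations.} By \eqref{strong}, we may replace $(u,\tau)$ in the quadratic terms by the fields of $\U(t/\e)V$. These are sums of plane waves with phases $l\cdot x-\iota c|l|t/\e$, where $\iota\in\{0,\pm1\}$. Their amplitudes are
\[
(w_l,\vartheta_l)\ \ (\iota=0),\qquad\alpha_l\big(\hat l,\tfrac2{nc}\big)\ \ (\iota=1),\qquad\overline{\alpha_{-l}}\big(-\hat l,\tfrac2{nc}\big)\ \ (\iota=-1).
\]
The $k$-th coefficient of a quadratic term is a sum over pairs of waves with $l+l'=k$. It converges absolutely, with bound $C\E(V(t))$. By the Riemann--Lebesgue lemma and dominated convergence, only the pairs with no remaining time oscillation survive in the weak limit.

In \eqref{slow} these pairs satisfy $\iota|l|+\iota'|l'|=0$. The pairs with $\iota=\iota'=0$ give $w\otimes w$ and $w\vartheta$. For the others, $\iota=-\iota'$ and $|l|=|l'|$, so that $\hat l\cdot k=\hat l'\cdot k$. Such a pair contributes to $\nabla\cdot(u\otimes u)$ a multiple of $\hat l(\hat l'\cdot k)+\hat l'(\hat l\cdot k)$. This is parallel to $k$, so $\mathbb P$ removes it. It contributes to $\nabla\cdot(u\tau)$ a multiple of $(\hat l-\hat l')\cdot k=0$. With \eqref{laws}, we obtain \eqref{NSF}.

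In \eqref{fast} the surviving pairs satisfy $\iota|l|+\iota'|l'|=|k|$. There are two cases.

\noindent(a) One wave has $\iota'=0$, and the other has $\iota=1$ and $|l|=|k|$. Since $w$ is divergence free, $\hat l\cdot w_{k-l}=\hat k\cdot w_{k-l}$. The contribution to the bracket is
\begin{multline*}
\Big\{2(\hat k\cdot\hat l)\,\hat k\cdot w_{k-l}-\tfrac2n\hat l\cdot w_{k-l}+\tfrac2n\hat k\cdot w_{k-l}+c(\hat k\cdot\hat l)\vartheta_{k-l}\Big\}\alpha_l\\
=2(\hat k\cdot\hat l)\Big(\hat k\cdot w_{k-l}+\frac c2\vartheta_{k-l}\Big)\alpha_l .
\end{multline*}
(b) Both $\iota$ and $\iota'$ are nonzero. Equality in the triangle inequality forces $\iota\hat l=\iota'\hat l'=\hat k$. These pairs add up to $(1-\frac1n+\frac2n)B_k=\frac{\gamma+1}2B_k$.

For the last three terms of the bracket we use \eqref{laws} and \eqref{bulk}, together with
\[
e^{ic|k|t/\e}\,\hat k\cdot u_k\rightharpoonup\alpha_k,\qquad e^{ic|k|t/\e}\tau_k\rightharpoonup\tfrac2{nc}\alpha_k .
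\]
After multiplication by $e^{ic|k|t/\e}$, those terms converge weakly to
\[
-i|k|\Big(\frac43+\mu_b+\frac2{nA}\Big)\alpha_k=-2i|k|\mu_s\alpha_k .
\]
This proves \eqref{sound}, and hence (2).

\noindent{\bf Step 4: The energy inequality.} Suppose that $X^\e$ is bounded in $L^2(0,t)$, and that $e^{ia_js/\e}X^\e\rightharpoonup X_j$ for finitely many distinct $a_j$. Expanding $\|X^\e-\sum_je^{-ia_js/\e}X_j\|^2\ge0$ gives
\begin{equation}\label{bessel}
\liminf\|X^\e\|^2\ge\sum_j\|X_j\|^2 .
\end{equation}
Choose sets $\Omega\subset Q_T$ with $|Q_T\setminus\Omega|\to0$, on which $\mathsf r\to0$ uniformly. Multiplication by $1_\Omega$ changes $\Sigma$, $Z$ and $Y_i$ by $o_1(1)$, so it preserves \eqref{laws} and the second relation in \eqref{bulk}. Apply \eqref{bessel} to each Fourier coefficient of these truncated fields, with $a_j\in\{0,\pm c|k|\}$, and sum over $k$. The resulting lower bound for the integral of $1_\Omega\Phi$ is the sum, over the plane waves of Step 3, of the time integrals of
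\[
\tfrac12|\sigma(u)|^2+\mu_b|\nabla\cdot u|^2+\tfrac{n+2}{2A}|\nabla\tau|^2 .
\]
The waves with $\iota=0$ contribute $\|\nabla w\|^2+\frac{n+2}{2A}\|\nabla\vartheta\|^2$. Those with $\iota=\pm1$ contribute $2(\frac43+\mu_b+\frac2{nA})\sum|k|^2|\alpha_k|^2$. Since $D\ge0$ outside $\Omega$, Proposition \ref{diss} yields
\begin{equation}\label{lsc1}
\liminf\frac A{\e^4}\int_0^t\!\!\int_{\T}\omega D\,dx\,ds\ge\int_0^t\D(V)\,ds .
\end{equation}

Next let $t_\e\to t$ and $X=\U(t_\e/\e)V(t)$. Split $g(t_\e)=g'+g''$, where $g'=g1_{|g|\le\e^{-1/2}}$. Taylor's formula for $z\ln z-z+1$ gives, for some $c_0\in(0,\frac12]$,
\[
\e^{-2}\int_{\T} h(t_\e)\,dx\ge\tfrac12\|g'\|^2+c_0\|g''\|^2-C\sqrt\e .
\]
The functions $X$ lie in a compact subset of $L^2$, and $g''$ is nonzero only on a set of measure $O(\e)$. Hence $(g'',X)\to0$. Since $V^\e(t_\e)\rightharpoonup V(t)$, we also have $(g(t_\e),X)\to2\E(V(t))$. Expanding $\|g'-X\|^2$, we conclude that
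\begin{equation}\label{lsc2}
\e^{-2}\int_{\T} h(t_\e)\,dx\ge\E(V(t))+\frac{c_0}2\|g(t_\e)-X\|^2-o(1).
\end{equation}
The inequality in (3) follows from \eqref{ent}, \eqref{lsc1} and \eqref{lsc2}. Lemmas \ref{scalar} and \ref{burgers} give the energy equalities for $\vartheta$ and $\alpha$, and the uniqueness of $\alpha$. Under \eqref{entropic}, subtracting these equalities leaves Leray's inequality for $w$.

\noindent{\bf Step 5: Uniform convergence.} Under the hypotheses of (4), we have $\E(V(t))+\int_0^t\D(V)=\E(V(0))$ on $[0,T]$. In particular $V$ is strongly continuous there. Let $t_\e\to t$ in $[0,T]$. By \eqref{ent}, \eqref{entropic} and \eqref{lsc1},
\[
\limsup\e^{-2}\int_{\T} h(t_\e)\,dx\le\E(V(t)).
\]
So \eqref{lsc2} gives $\|g(t_\e)-\U(t_\e/\e)V(t_\e)\|\to0$. With \eqref{true}, this is uniform convergence on $[0,T]$.

If the means vanish initially, they vanish for all time. Then $\E(V)\le C\D(V)$ by Poincar\'e's inequality, so $\E(V(t))\to0$ as $t\to\infty$. If $t_\e\to\infty$, then for every $t$
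\[
\limsup\|g(t_\e)\|^2\le C\limsup\e^{-2}\int_{\T} h(t_\e)\,dx\le C\E(V(t)).
\]
Thus both $g(t_\e)$ and $V(t_\e)$ tend to $0$. This proves (4). \qed

\section{When $\theta$ tends to $0$}
The cases $\theta>0$ and $\theta=0$ were separated in \cite{PY,Y}. In the fluid limit, the transition between them occurs at $\theta\sim\e^2$. Two-temperature fluid equations for slow relaxation were derived formally in \cite{ABGK}.

\begin{theorem}\label{Slow}
Keep the hypotheses of Theorem \ref{Main}, except that $\theta=\theta_\e\in[0,1]$ satisfies $\theta_\e\to0$ and $\theta_\e/\e^2\to\lambda\in[0,\infty]$. Then its conclusions hold with $\Pr=1/(1-\nu)$ and the following changes.
\begin{enumerate}
\item[(a)] If $\lambda=\infty$, then $\alpha\equiv0$, and $V(0)$ is obtained by deleting the acoustic component of the data. Thus the convergence to the incompressible flow is strong even if the data contain sound waves.
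\item[(b)] If $\lambda<\infty$, take $n=3$ and $\mu_b=0$, replace $\mathcal N$ by $\mathcal N_0$, and replace $E$ by $|v|^2/2$ in the definition of $\U$. States have a further component $\vartheta_I\in L^2(\T)$, which adds $\vartheta_I(I^{2/\delta}-\frac\delta2)$ to $\U V$ and $\frac\delta4\|\vartheta_I\|^2$ to $\E$. With $r=\kappa\lambda\Pr$, the heat equation is replaced by
\begin{align*}
\tfrac52\big(\partial_t+w\cdot\nabla-\tfrac1{\Pr}\Delta\big)\vartheta&=\tfrac{d}{dt}\bar\vartheta-r(\vartheta-\vartheta_I),\\
\tfrac\delta2\big(\partial_t+w\cdot\nabla-\tfrac1{\Pr}\Delta\big)\vartheta_I&=r(\vartheta-\vartheta_I).
\end{align*}
The term $\frac{2r}{15}\alpha_k$ is added to the left side of \eqref{sound}, and $\D$ is increased by
\[
\tfrac\delta{2\Pr}\|\nabla\vartheta_I\|^2+r\|\vartheta-\vartheta_I\|^2+\tfrac{8r}{15}\sum|\alpha_k|^2 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Everything in Sections 3--5 except \eqref{bulk} is uniform in $\theta$, and $A\to\Pr$.

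\noindent(a) We still have $\tau_1-\tau_2=\e Z/\sqrt\theta+o_2(1)=o_2(1)$. The equations \eqref{slow} follow from \eqref{six} without \eqref{bulk}, because $\mathbb P$ removes gradients. So the components of $(\bar\varrho^{\,\e},w^\e,\vartheta^\e)$ converge as before.

Fix $k\ne0$, and consider the bounded functions $d=ik\cdot u_k$, $b=(\varrho+\tau_1)_k$ and $z=(\tau_1-\tau_2)_k$. Now $R=o_2(1)$, so \eqref{six} gives
\[
\e\dot z+\tfrac23d=\oo,\qquad\e\dot d-|k|^2b=\oo,\qquad\e\dot b+\tfrac53d=\oo .
\]
Multiply the first equation by the conjugate of $d$ and integrate by parts. Using the second equation,
\[
\int_0^T|d|^2\le C\int_0^T|z|+o(1)\to0 .
\]
In the same way, the second and third equations give $\int_0^T|b|^2\le C\int_0^T|d|^2+o(1)\to0$. Hence $\alpha_k^\e\to0$ in $L^2(0,T)$, and \eqref{strong} holds with $\alpha=0$. Steps 3--5 now apply with no acoustic waves and with $Z$ dropped from $\Phi$.

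\noindent(b) By Lemma \ref{mom}(1),
\[
Z=\sqrt\lambda(\tau_1-\tau_2)+o_2(1),\qquad\e^{-1}R=r(\tau_1-\tau_2)+o_1(1).
\]
The first three equations of \eqref{six} are therefore those of Step 1 with $n=3$, $\tau=\tau_1$ and $Y=Y_1$. The term in $Z$ is absent, and the energy equation has the source $-r(\tau_1-\tau_2)$. The fourth equation has no singular term. So Step 2 applies, with $\vartheta_I=\lim\tau_2$, and $u\tau_2\rightharpoonup w\vartheta_I$. Step 3 changes only through the source.

By \eqref{inv}, the source enters the equation of $\vartheta_k$ with the factor $\frac25$ if $k\ne0$, and $\frac23$ if $k=0$. This gives the stated heat equations. Its contribution to $\dot\alpha^\e_k$ is
\[
-\frac r{3c}e^{ic|k|t/\e}(\tau_1-\tau_2)_k\rightharpoonup-\frac{2r}{9c^2}\alpha_k=-\frac{2r}{15}\alpha_k .
\]
In Step 4, the terms $A\kappa Z^2$ and $\frac{2A}\delta|Y_2|^2$ of $\Phi$ give the stated addition to $\D$. Lemmas \ref{scalar} and \ref{burgers} show that $\E(V)-\frac12\|w\|^2$ is dissipated exactly at the rate $\D(V)-\|\nabla w\|^2$. Finally, $(\bar\vartheta,\bar\vartheta_I)$ solves a homogeneous linear system of ordinary differential equations, so zero means are preserved. Thus Steps 4 and 5 go through.
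\end{proof}

\begin{remark}
If $\varphi(t,x,v)$ solves the monatomic ellipsoidal BGK model, then $\Lambda_\delta e^{-I^{2/\delta}}\varphi$ solves \eqref{ES} with $\theta=0$. It has the same relative entropy and entropy production. So case (b) with $\lambda=0$ contains the monatomic model for all $-1/2\le\nu<1$, including the physical value $\Pr=2/3$.
\end{remark}

\section{Appendix: Entropy and energy identities}
\begin{lemma}\label{exist}
Let $\omega=1$. Suppose that $f\ge0$ solves \eqref{ES} along almost every characteristic, and that $\int H(f(t)|m)\,dx$ is locally bounded in $t$. Then \eqref{ent} holds with equality.
\end{lemma}
\begin{proof}
Let $\mathsf k(a|b)=a\ln(a/b)-a+b$. Along a characteristic, $e^{At/\e^2}f$ is nondecreasing. So $f$ vanishes on a possibly empty initial interval, where $G=0$ almost everywhere, and is positive afterwards. On both intervals,
\[
\frac{\e^2}A\frac d{dt}\mathsf k(f|m)+\mathsf k(f|m)+\mathsf k(G|f)=\mathsf k(G|m).
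\]
Integrate in $t$, and then in $(x,\xi)$ by Tonelli's theorem. Since $H(G|m)\le H(f|m)$ by the proof of Lemma \ref{prod}, all terms are finite. Rearranging gives the identity.
\end{proof}

This lemma applies to the mild solutions of \cite{PY}. It also applies to those of \cite[Theorem 1.2 and Remark 1.5]{JP}. That result provides, for $\omega=1$ and any $f_0\ge0$ of finite mass, energy and entropy on the torus, a global weak solution. The solution is continuous in time with values in $L^1((1+E)\,d\xi dx)$, conserves mass and energy, and has nonincreasing entropy. Its collision term is integrable, so it solves the equation along characteristics. Removing $\e$ from \eqref{ES} by scaling changes only the period of the torus.

The next lemma is known; see \cite{BCC}.

\begin{lemma}\label{scalar}
Let $w\in L^2(Q_T)$ be divergence free, $S\in L^2(Q_T)$ and $a>0$. Suppose that $\vartheta\in L^2(0,T;H^1)$ is weakly continuous in $L^2$ and solves $\partial_t\vartheta+w\cdot\nabla\vartheta=a\Delta\vartheta+S$. Then for all $t\le T$,
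\[
\|\vartheta(t)\|^2+2a\int_0^t\|\nabla\vartheta\|^2=\|\vartheta(0)\|^2+2\int_0^t\!\!\int S\vartheta .
\]
\end{lemma}
\begin{proof}
Let $\chi'(z)=K\tanh(z/K)$ and $\chi(0)=0$. Mollify the equation in $x$, and test it with $\chi'$ of the mollified function. Since $w\cdot\nabla\vartheta\in L^1$ and $\chi',\chi''$ are bounded, the mollification can be removed. The transport term becomes $\int w\cdot\nabla\chi(\vartheta)\,dx=0$. Let $K\to\infty$.
\end{proof}

For the resonance structure used next, compare \cite{Mas,Da}.

\begin{lemma}\label{burgers}
Let $w,\vartheta\in L^\infty(0,T;L^2)$ be real, with $\nabla\cdot w=0$. Consider solutions of \eqref{sound} for which $\sum|\alpha_k|^2$ is bounded and $\sum|k|^2|\alpha_k|^2$ is integrable in time. They are determined by their initial data, and they satisfy
\[
\sum|\alpha_k(t)|^2+2\mu_s\int_0^t\sum|k|^2|\alpha_k|^2\,ds=\sum|\alpha_k(0)|^2 .
\]
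The same holds, with the corresponding extra dissipation, if a damping term $\frac{2r}{15}\alpha_k$ is added.
\end{lemma}
\begin{proof}
Multiply \eqref{sound} by the conjugate of $\alpha_k$, take real parts, and sum over $|k|\le N$. On each sphere $|k|=|l|$, the matrix $(\hat k\cdot\hat l)(\hat k\cdot w_{k-l}+\frac c2\vartheta_{k-l})$ is Hermitian. So the scattering term vanishes exactly.

The direction $\ell$ contributes a fixed multiple of $|\ell|\int\partial_y(\Psi_\ell^2)\,\Psi_\ell^N\,dy$, where $\Psi_\ell^N$ is a Fourier truncation of $\Psi_\ell$. As $\Psi_\ell$ has mean zero, $\|\Psi_\ell\|_\infty\le C\|\Psi_\ell'\|$. So this contribution is bounded by $C|\ell|\,\|\Psi_\ell'\|^2\|\Psi_\ell\|$. The bound is summable in $\ell$ and integrable in $t$, because $\sum_\ell|\ell|^2\|\Psi_\ell'\|^2=2\sum|k|^2|\alpha_k|^2$. As $N\to\infty$, each integral tends to $\int\partial_y(\Psi_\ell^2)\Psi_\ell\,dy=0$. This proves the identity.

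For two solutions, apply the same computation to their difference, and put $X_\ell=\Psi_\ell-\widetilde\Psi_\ell$. The direction $\ell$ now contributes at most
\[
C|\ell|\,\|X_\ell'\|\,\|X_\ell\|\big(\|\Psi_\ell'\|+\|\widetilde\Psi_\ell'\|\big).
\]
Young's inequality absorbs the factor $|\ell|\,\|X_\ell'\|$ into the dissipation, and Gronwall's lemma gives uniqueness.
\end{proof}

\end{document}
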